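\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OL}{\operatorname{L}}

\title{Positivity of $h^2$-tensor polynomials via sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ehrhart tensor polynomial, $h^2$-tensor polynomial, lattice polygon, positive semidefinite coefficients, sumset}
\subjclass[2020]{52B20, 05A15, 11P70}

\begin{document}

\begin{abstract}
Berg, Jochemko and Silverstein proved that the $h^2$-tensor polynomial of a lattice polygon has positive semidefinite coefficients. We give a short proof that needs no triangulation or other decomposition of the polygon. After applying reciprocity and projecting to a line, the theorem follows from two elementary inequalities for sumsets of real numbers. One of them yields a stronger bound that holds in every dimension. We also show that the theorem fails in dimension five.
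\end{abstract}

\maketitle

\section{Introduction}

The number of lattice points in the $n$th dilate of a lattice polytope is a polynomial in $n$ by a theorem of Ehrhart~\cite{Ehrhart}. Stanley~\cite{Stanley} showed that the coefficients of this polynomial in a suitable binomial basis, which form the $h^\ast$-vector, are nonnegative. This note concerns a matrix analogue of Stanley's theorem in dimension two.

A \textbf{lattice polytope} is a convex polytope in $\R^d$ with vertices in $\Z^d$, and a \textbf{lattice polygon} is a lattice polytope of dimension two. We allow any ambient dimension $d$. Following B\"or\"oczky and Ludwig~\cite{BL}, the \textbf{discrete moment matrix} of a bounded set $X\subset\R^d$ is
\[
\OL^2(X) \ = \ \sum_{x\in X\cap\Z^d} x\otimes x \, .
\]
Ludwig and Silverstein~\cite{LS} showed that, for a lattice polytope $P$ of dimension $m$, the matrix $\OL^2(nP)$ agrees for integers $n\geq 0$ with a polynomial $\OL^2_P(n)$ of degree at most $m+2$. Berg, Jochemko and Silverstein~\cite{BJS} defined the \textbf{$h^2$-tensors} $h^2_i(P)$ by the expansion
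\begin{equation}\label{eq:expansion}
\OL^2_P(n) \ = \ \sum_{i=0}^{m+2} h^2_i(P)\binom{n+m+2-i}{m+2} \, .
\end{equation}
These symmetric matrices are the coefficients of the \textbf{$h^2$-tensor polynomial} $(1-t)^{m+3}\sum_{n\geq0}\OL^2(nP)t^n$. The main result of~\cite{BJS} is the following.

\begin{thm*}[{\cite[Theorem 5.2]{BJS}}]
If $P$ is a lattice polygon, then $h^2_i(P)$ is positive semidefinite for every $i$.
\end{thm*}

We know of two earlier proofs, and both cut the polygon into pieces. The original one expresses the $h^2$-tensors through the edges of a unimodular triangulation, covers the lattice points by polygons containing three or four of them, and uses the classification of these small polygons. A second proof was given by Bajo, Davis, De Loera, Garber, Garz\'on Mora, Jochemko and Yu~\cite[Section 3]{Bajo} in the language of weighted Ehrhart series. It rests on a formula for half-open simplices and on a decomposition of the polygon into half-open triangles. The difficulty in this approach is that a half-open triangle can have an indefinite $h^2$-tensor~\cite[Example 5.3]{BJS}.

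Our proof leaves the polygon whole. In Section~\ref{sec:moment}, we use reciprocity to write each $h^2$-tensor in terms of the lattice points of $P$, of $2P$ and of their interiors. In Section~\ref{sec:positivity}, we project these points to a line. What remains are two inequalities for finite sets of real numbers (Lemmas~\ref{lem:closed} and~\ref{lem:open}), each proved in a few lines. The only outside result we use is the polynomiality and reciprocity theorem of~\cite{LS}, which holds in all dimensions and involves no positivity.

Some ingredients have appeared before. Ordering lattice points by a generic linear form and removing extreme ones is the method of~\cite[Lemma 5.5]{BJS}, and the identity~\eqref{eq:three} below occurs in~\cite[Lemma 5.6]{BJS}. Our two lemmas adapt the classical proof of $|A+A|\geq 2|A|-1$ (see, e.g.,~\cite[Chapter 1]{Nathanson}). Sumset estimates were applied to the usual $h^\ast$-vector by Stapledon~\cite{Stapledon}.

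In Section~\ref{sec:further}, which is not needed for the proof, we record what the argument gives in higher dimensions and discuss two conjectures from~\cite{BJS}.

\section{Discrete moment matrices}\label{sec:moment}

We write $P^\circ$ for the relative interior of $P$ and view symmetric matrices as bilinear forms. Thus
\[
\OL^2(X)(v,v) \ = \ \sum_{x\in X\cap\Z^d}(v\cdot x)^2
\]
for $v\in\R^d$, and $\OL^2(X)$ is always positive semidefinite. The following is the rank two case of a result of Ludwig and Silverstein, whose normalization differs from ours by a factor of $2$. For general polynomial weights, see also Brion and Vergne~\cite{BV}.

\begin{thm}[{\cite[Theorems 1 and 2]{LS}}]\label{thm:reciprocity}
Let $P$ be a lattice polytope of dimension $m$. There is a polynomial $\OL^2_P$ of degree at most $m+2$ with $\OL^2_P(0)=0$ such that, for all integers $n\geq1$,
\[
\OL^2_P(n) \ = \ \OL^2(nP) \qquad\text{and}\qquad \OL^2_P(-n) \ = \ (-1)^m\OL^2(nP^\circ) \, .
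\]
\end{thm}

A polygon has five $h^2$-tensors, so five values of $\OL^2_P$ determine them.

\begin{prop}\label{prop:formulas}
For every lattice polygon $P$, we have $h^2_0(P)=0$ and
\begin{align*}
h^2_1(P) \ &= \ \OL^2(P) \, , & h^2_2(P) \ &= \ \OL^2(2P)-5\OL^2(P) \, ,\\
h^2_4(P) \ &= \ \OL^2(P^\circ) \, , & h^2_3(P) \ &= \ \OL^2(2P^\circ)-5\OL^2(P^\circ) \, .
\end{align*}
\end{prop}

\begin{proof}
Let $m=2$ in~\eqref{eq:expansion}. Setting $n=0$ gives $h^2_0=0$. At $n=1,2,-1,-2$, the right-hand side then equals $h^2_1$, $5h^2_1+h^2_2$, $h^2_4$ and $h^2_3+5h^2_4$, respectively. Now apply Theorem~\ref{thm:reciprocity}.
\end{proof}

\section{Sumsets and positivity}\label{sec:positivity}

In this section we prove the theorem of Berg, Jochemko and Silverstein.

\begin{thm}\label{thm:main}
Let $P\subset\R^d$ be a lattice polygon. Then $h^2_0(P),\ldots,h^2_4(P)$ are positive semidefinite.
\end{thm}

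For finite sets $A,B\subset\R$, let $A+B=\{a+b : a\in A,\ b\in B\}$ be their \textbf{sumset}, taken without multiplicities, and put
\[
q(A) \ = \ \sum_{a\in A}a^2 \, .
\]
The first lemma will take care of $h^2_2$ and the second of $h^2_3$.

\begin{lemma}\label{lem:closed}
If $A\subset\R$ is finite and $|A|\geq3$, then $q(A+A)\geq 5q(A)$.
\end{lemma}

\begin{proof}
We use induction on $|A|$. For $A=\{a<b<c\}$, we have
\begin{equation}\label{eq:three}
(2a)^2+(2b)^2+(2c)^2+(a+b)^2+(a+c)^2+(b+c)^2 \ = \ 5q(A)+(a+b+c)^2 \, .
\end{equation}
The six sums on the left are distinct unless $a+c=2b$. In that case the left-hand side is $q(A+A)+4b^2$ and the right-hand side is $5q(A)+9b^2$. Either way, $q(A+A)\geq5q(A)$.

Let $|A|\geq4$. Replacing $A$ by $-A$ if necessary, we may assume that its two largest elements $y<z$ are nonnegative. Put $A'=A\setminus\{z\}$. The sums $y+z$ and $2z$ both exceed $\max(A'+A')=2y$, so
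\[
q(A+A) \ \geq \ q(A'+A')+(y+z)^2+(2z)^2 \ \geq \ 5q(A')+5z^2 \ = \ 5q(A) \, . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:open}
If $A=\{a_1<\cdots<a_k\}\subset\R$ and $B\subseteq\{a_2,\ldots,a_{k-1}\}$, then $q(A+B)\geq 8q(B)$.
\end{lemma}

\begin{proof}
In the chain
\[
2a_1 \ < \ a_1+a_2 \ < \ 2a_2 \ < \ \cdots \ < \ a_{k-1}+a_k \ < \ 2a_k \, ,
\]
assign to each $b\in B$ the term $2b$, together with the next term if $b\geq0$ and the previous term if $b<0$. Both terms lie in $A+B$ and have square at least $4b^2$. No term is assigned twice, since assigning $a_i+a_{i+1}$ to both $a_i$ and $a_{i+1}$ would require $a_{i+1}<0\leq a_i$. Summing over $B$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:formulas}, only $h^2_2(P)$ and $h^2_3(P)$ need an argument. By continuity, it suffices to evaluate them at vectors $v\in\R^d$ whose coordinates are linearly independent over $\Q$, since these are dense. For such $v$, the form $\ell(x)=v\cdot x$ is injective on $\Z^d$, and hence $\OL^2(X)(v,v)=q(\ell(X\cap\Z^d))$ for every bounded set $X$. Let
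\[
A \ = \ \ell(P\cap\Z^d) \qquad\text{and}\qquad B \ = \ \ell(P^\circ\cap\Z^d) \, .
\]
Since $P$ has at least three vertices, $|A|\geq3$. Since $\ell$ is not constant on $P$, its extreme values on $P$ are attained at vertices and not in $P^\circ$. So $B$ contains neither $\min A$ nor $\max A$. Convexity gives $P+P\subseteq2P$ and $P+P^\circ\subseteq2P^\circ$, so that
\[
A+A \ \subseteq \ \ell(2P\cap\Z^d) \qquad\text{and}\qquad A+B \ \subseteq \ \ell(2P^\circ\cap\Z^d) \, .
\]
Lemmas~\ref{lem:closed} and~\ref{lem:open} now yield
\begin{align}
\OL^2(2P)(v,v) \ &\geq \ q(A+A) \ \geq \ 5q(A) \ = \ 5\OL^2(P)(v,v) \, , \nonumber\\
\OL^2(2P^\circ)(v,v) \ &\geq \ q(A+B) \ \geq \ 8q(B) \ = \ 8\OL^2(P^\circ)(v,v) \, . \label{eq:eight}
\end{align}
By Proposition~\ref{prop:formulas}, we conclude that $h^2_2(P)(v,v)\geq0$ and $h^2_3(P)(v,v)\geq 3q(B)\geq0$.
\end{proof}

\section{Further results and outlook}\label{sec:further}

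Inequality~\eqref{eq:eight} shows that even $h^2_3(P)-3h^2_4(P)$ is positive semidefinite for a lattice polygon $P$. This extends to every dimension.

\begin{prop}\label{prop:higher}
If $P$ is a lattice polytope of dimension $m\geq1$, then $h^2_{m+1}(P)-(5-m)h^2_{m+2}(P)$ is positive semidefinite.
\end{prop}

\begin{proof}
Evaluating~\eqref{eq:expansion} at $n=-1,-2$ and using Theorem~\ref{thm:reciprocity}, we find $h^2_{m+2}(P)=\OL^2(P^\circ)$ and $h^2_{m+1}(P)=\OL^2(2P^\circ)-(m+3)\OL^2(P^\circ)$. The matrix in question is therefore $\OL^2(2P^\circ)-8\OL^2(P^\circ)$. The proof of~\eqref{eq:eight} used only that $P$ is not a point.
\end{proof}

It was conjectured that Theorem~\ref{thm:main} holds in all dimensions~\cite[Conjecture 6.1]{BJS}. Bajo et al.~\cite{Bajo} disproved this with a simplex of dimension $20$. The next example shows that dimension five is enough.

\begin{ex}
Let $\Delta\subset\R^5$ be the convex hull of $e_1,e_2,e_3$ and the square $\{0\}^3\times[0,4]^2$. Put $P=\Delta+2e_1-2e_2$ and $v=(3,4,4,0,0)$. Grouping the lattice points of $n\Delta$ by $s=x_1+x_2+x_3$ and $j=x_1$, we obtain
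\[
\OL^2(nP)(v,v) \ = \ \sum_{s=0}^n\,(4n-4s+1)^2\sum_{j=0}^s\,(s-j+1)(4s-j-2n)^2 \, .
\]
For $n=1,2,3$, this equals $109$, $1391$ and $8071$. Multiplying the generating series by $(1-t)^8$ gives
\[
h^2_3(P)(v,v) \ = \ 8071-8\cdot1391+28\cdot109 \ = \ -5 \, .
\]
\end{ex}

A second conjecture~\cite[Conjecture 6.2]{BJS} states that $h^2_i(P)-h^2_1(P)$ is positive semidefinite for $1\leq i<\dim(P)+2$ whenever $P$ has an interior lattice point. Proposition~\ref{prop:formulas} shows that, in this form, it fails in the plane.

\begin{ex}
Let $P$ be the triangle with vertices $(0,-1)$, $(2,-1)$, $(1,1)$, and let $v=(1,3)$. The values of $v\cdot x$ at the lattice points are $-3,-2,-1,1,4$ for $P$, the single value $1$ for $P^\circ$, and $-2,-1,0,2,5$ for $2P^\circ$. Hence $h^2_3(P)(v,v)=34-5=29$, whereas $h^2_1(P)(v,v)=31$.
\end{ex}

We close with the two dimensions that lie between Theorem~\ref{thm:main} and our first example.

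\begin{ques}
Are the $h^2$-tensors of all lattice polytopes of dimension three or four positive semidefinite?
\end{ques}

In dimension three, Proposition~\ref{prop:higher} leaves only $h^2_2$ and $h^2_3$ undecided.

\end{document}
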